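\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CT}{\operatorname{CT}(\mathbb Z)}
\newcommand{\eps}{\varepsilon}

\title[A subgroup of intermediate growth in $\CT$]{The Class Transposition Group Contains a Subgroup of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct three involutions in the class transposition group $\CT$ that generate a group of intermediate growth. This answers Question~17.58 of the Kourovka Notebook in the affirmative. The orbits are built by repeating blocks of linear Diophantine equations and inserting, between consecutive equations, excursions whose lengths are governed by $p$-adic valuations.
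\end{abstract}

\maketitle

\section{Introduction}

Let $r_1(m_1)$ and $r_2(m_2)$ be disjoint residue classes, where $0\le r_i<m_i$. The permutation of $\mathbb Z$ that swaps $r_1+km_1$ with $r_2+km_2$ for every $k$ and moves nothing else is called a \emph{class transposition}. In 2010, S.~Kohl \cite{K} proved that the group $\CT$ generated by these permutations is simple and has a large supply of subgroups.

In the same year, the seventeenth edition of the Kourovka Notebook \cite{Kour} recorded his Question~17.58: \emph{does $\CT$ have subgroups of intermediate word growth?} A finitely generated group has intermediate growth if the number $\gamma(n)$ of its elements of length at most $n$ is not bounded by a polynomial, while $\gamma(n)^{1/n}\to1$. The first such groups were found by Grigorchuk \cite{Gri}.

For moduli that are powers of $2$, the answer is negative. The corresponding subgroup of $\CT$ is Thompson's group $V$, acting on binary digits. R\"over \cite{R} proved that finitely generated periodic subgroups of $V$ are finite. In 2026, Bodart, D'Angeli, Perego and Rodaro \cite[Corollary~6.12]{BDPR} proved that $V$ has no subgroups of intermediate growth.

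Also in 2026, Iskra \cite{I} showed that every finite order of a product of two class transpositions divides $840$. He worked with a graph introduced in \cite{BI}, whose components are paths and cycles. He coded its paths by words and described their existence by chains of linear Diophantine equations. The central observation is that a block of equations occurring twice in succession can be repeated any number of times. If the affine map of the block is not the identity, this gives arbitrarily long components and an element of infinite order.

Here we answer Question~17.58. We prove that
\[
\CT\ \text{contains a group of intermediate growth generated by three involutions.}
\]

Our long components come from repeating one equation $Pt_j-Qt_{j+1}=0$, which resembles the chains of \cite{I}. Our group is periodic, so the observation of \cite{I} forbids us to make these repetitions in immediate succession. We insert at each $t_j$ an excursion that returns to $t_j$. Its length depends on a $p$-adic valuation of $t_j+1$ or of $t_j$, and it is itself made of repeated blocks. The difficulty is that the digits of an integer at different primes cannot be changed independently. We pass a parameter from one excursion to the next by lifting the exponent, and we use Yu's bound for $p$-adic linear forms in logarithms \cite{Yu} to show that the recursion terminates.

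Several ideas are borrowed. Storing counters as exponents of primes is the method of Minsky and Conway (see \cite{Con}). Destroying periodic behaviour by recursive calls is due to Hooper \cite{H}, and in the reversible setting to Kari and Ollinger \cite{KO}. Counting traverses of symmetric segments with three kinds of middle edge is due to Nekrashevych \cite{N}; see also \cite{BNZ}. The growth theorems of those two papers rely on linear repetitivity. Our group also acts on many integers that encode no meaningful computation, so we prove a criterion that allows exponentially many irregular pieces at each scale.

Section~\ref{sec:graph} introduces coloured graphs and the words read along their paths, and Section~\ref{sec:criterion} gives the criterion for intermediate growth. Section~\ref{sec:blocks} contains the arithmetic of repeated blocks. The three involutions are defined in Section~\ref{sec:construction}. Section~\ref{sec:standard} describes the regular parts of their graph, and Section~\ref{sec:gaps} counts the remaining parts. The main theorem is deduced in Section~\ref{sec:main}.

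\section{Coloured graphs and the three-letter language}
\label{sec:graph}

A \emph{coloured graph} $\Gamma$ consists of points and two kinds of edges, called \emph{$a$-edges} and \emph{links}. There are no loops. Each point lies on exactly one $a$-edge and on at most one link, and each link has colour $1$, $2$ or $3$. Thus every component is a cycle or a finite or infinite path. The points of a path are assumed distinct, except that its two ends may coincide.

Let $a$ swap the ends of every $a$-edge, and let $b_c$ swap the ends of every link whose colour is not $c$. Then $b_3=b_1b_2$, and the orbits of
\[
G(\Gamma)=\langle a,b_1,b_2\rangle
\]
are the components of $\Gamma$. A \emph{trajectory} of a word $w=w_1\cdots w_n$ in the letters $a,b_1,b_2,b_3$ is a sequence of points $z_0,\ldots,z_n$ with $z_t=w_t(z_{t-1})$. It is determined by its point at any one time $t$.

Let $u$ be a word over $\{1,2,3\}$, and let $\bar u$ be its reversal. A path \emph{reads} $u$ if it begins and ends with $a$-edges and the colours of its links spell $u$. Denote such a path, regarded as a coloured graph in its own right, by $I(u)$. A \emph{traverse} of $u$ by $w$ is a time interval $[s,t]$ such that some trajectory in $I(u)$ is at the left end at time $s$, at the right end at time $t$, and at neither end in between. Let $\nu_w(u)$ be the number of traverses. We call $u$ \emph{$\delta$-thin} if
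\[
\nu_w(u)\le\delta|w|\quad\text{and}\quad\nu_w(\bar u)\le\delta|w|\qquad\text{for all }w.
\]
In any coloured graph, a trajectory that crosses a path reading $u$ gives a traverse of $u$: take the time from its last departure from the first point to its arrival at the last point.

\begin{lemma}
\label{lem:factor}
Every word is $1$-thin. A word with a $\delta$-thin factor is $\delta$-thin.
\end{lemma}

\begin{proof}
A traverse is determined by its initial time, which proves the first claim. Fix an occurrence of $u'$ in $u$. Each traverse of $u$ contains a traverse of this occurrence. The latter determines the trajectory, and hence the traverse of $u$. So $\nu_w(u)\le\nu_w(u')$, and likewise for the reversed words.
\end{proof}

The next lemma is a form of the reflection argument of \cite{N}.

\begin{lemma}
\label{lem:mirror}
If $u$ is $\delta$-thin, then the word
\[
\Phi(u)=(u\,1\,\bar u)\,1\,(u\,2\,\bar u)\,1\,(u\,3\,\bar u)
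\]
is $\frac23\delta$-thin.
\end{lemma}

\begin{proof}
Both $\Phi(u)$ and its reversal contain the three palindromes $uc\bar u$. By the proof of Lemma~\ref{lem:factor}, it suffices to show that $\sum_c\nu_w(uc\bar u)\le2\nu_w(u)$. A traverse of $uc\bar u$ begins with a traverse of $u$. So it suffices to show that no time $s$ starts a traverse of all three palindromes.

Fold $I(uc\bar u)$ onto $I(u)$ at the middle link. This map commutes with the generators. Hence the image of the trajectory that is at the left end at time $s$ does not depend on $c$. A traverse starting at $s$ must end at the first time $t>s$ at which this image is again at the left end. Let $n_i$ be the number of letters $b_i$ applied between $s$ and $t$ while the image is at the right end. The middle link is crossed $\sum_{i\ne c}n_i$ times, and for a traverse this number must be odd. But $n_2+n_3$, $n_1+n_3$ and $n_1+n_2$ cannot all be odd.
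\end{proof}

\begin{corollary}
\label{cor:filter}
Let $m\ge1$, $K=6^m$ and $\eta=(2/3)^m$. There are colours $c_1,\ldots,c_{K-1}$ such that, for every $\delta$-thin word $u$, the word
\[
\Psi(u)=u\,c_1\,\bar u\,c_2\,u\,c_3\,\bar u\cdots u\,c_{K-1}\,\bar u
\]
is $\eta\delta$-thin.
\end{corollary}

\begin{proof}
Take $\Psi=\Phi^m$. It has the stated form, since reversal preserves the class of words in which $u$ and $\bar u$ alternate, starting with $u$ and ending with $\bar u$.
\end{proof}

\section{A criterion for intermediate growth}
\label{sec:criterion}

Suppose that some points of $\Gamma$ are marked. A path is \emph{clean} if none of its interior points is marked. A \emph{gap} is a clean path of positive length that starts at a marked point and ends at a marked point or at a point of valency $1$. Isomorphisms are required to preserve the kinds of edges, the colours and the marks.

\begin{proposition}
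\label{prop:criterion}
Let $\Gamma$ be a coloured graph whose components are not of bounded size. Suppose that for every $k\ge2$ there are a marking and numbers $S_k\ge2$, $N_k\ge1$, $\delta_k>0$ such that:
\begin{enumerate}
\item every clean path has at most $S_k$ points;
\item there are at most $N_k$ isomorphism types of oriented gaps;
\item every gap with both ends marked contains a path reading a $\delta_k$-thin word.
\end{enumerate}
If $\delta_kN_k^4\log(2S_k)\to0$, then $G(\Gamma)$ is periodic and has intermediate growth.
\end{proposition}

\begin{proof}
Fix $k$ and omit it from the notation. Replace each cyclic component containing a mark by its universal cover. This leaves the gaps unchanged and replaces $G(\Gamma)$ by a group that maps onto it, so it is harmless for upper bounds on orders and on growth. By (1), components without marks have at most $S$ points, and so they fall into finitely many types.

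The \emph{window} of a marked point is the union of the one or two gaps starting at it. This point is the \emph{centre} of the window, and its other marked points are \emph{exits}. A window has at most $2S$ points, and there are at most $B=2N^2$ types of windows.

\emph{Periodicity.} Given $w$, choose $k$ with $\delta|w|<1$. Suppose that a trajectory of some power $w^j$ visits two marked points. By (3), $w^j$ has a traverse of a $\delta$-thin word. Shifting time by multiples of $|w|$ gives at least $n$ traverses of that word by $w^{j+n}$. Hence $n\le\delta|w|(j+n)$ for all $n$, which is false. So every trajectory stays in one window or in one component without marks. All cycles of the permutation $w$ therefore have length at most $2S$, and its order is finite.

\emph{The upper bound.} Choose one window $J$ of each type. Let the generators act on $J$ using only the edges of $J$. This agrees with the action on $\Gamma$ at all points except the exits. Label each trajectory in $J$ by its point at time $0$.

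Let $|w|\le n$. Call a time \emph{critical} if, in one of the windows $J$, some trajectory is then at a marked point, and either it has visited no marked point before or the last one it visited is a different one. The first alternative gives at most $2SB$ times. In the second, the trajectory has just crossed a gap. It has therefore traversed a fixed $\delta$-thin word in this gap, and the traverse determines the trajectory and its time of arrival. Each window has at most two gaps, each with two directions. So there are at most $4B\delta n+2SB$ critical times.

The \emph{record} of $w$ consists of the following data:
\begin{itemize}
\item the permutations induced by $w$ on the windows $J$ and on all types of components without marks;
\item for each critical time, in increasing order, the labels of the trajectories that are at the marked points of all the windows $J$.
\end{itemize}
The times themselves are not recorded.

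We claim that the record determines the image under $w$ of every point $z$. This is clear if the component of $z$ has no marks. Otherwise $z$ lies in a window of which it is not an exit. Its trajectory in $\Gamma$ agrees with the trajectory labelled $z$ in that window until it first reaches an exit. That time is critical, so it is the first entry of the record that shows this label at an exit. If there is no such entry, the image of $z$ is given by the permutation of the window. If there is one, pass to the window centred at this exit. The same entry gives the label of the trajectory at its centre, and we repeat the argument with the later entries. This proves the claim.

It follows that $\gamma(n)\le C(2S)^{3B(4B\delta n+2SB+1)}$, with $C$ independent of $n$. Thus
\[
\limsup_{n\to\infty}\frac{\log\gamma(n)}n\le12B^2\delta\log(2S)=48\,\delta_kN_k^4\log(2S_k).
\]
Letting $k\to\infty$ shows that the growth is subexponential.

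\emph{The lower bound.} The group $G(\Gamma)$ is infinite, because its orbits are not of bounded size. An infinite finitely generated periodic group is not virtually nilpotent. By Gromov's theorem \cite{Gro}, its growth is not polynomial.
\end{proof}

\section{Repeated blocks and valuations}
\label{sec:blocks}

Write $v_p$ for the $p$-adic valuation. If $p$ is an odd prime, $U$ is rational and $v_p(U-1)=1$, then the standard formula for lifting the exponent gives
\begin{equation}
\label{eq:lte}
v_p(U^n-1)=1+v_p(n)\qquad(n\ge1).
\end{equation}
Our first lemma concerns the homogeneous case of the chain in \cite[Lemma~4.1]{I}.

\begin{lemma}
\label{lem:chain}
Let $g$ be an odd prime, and let $P,Q$ be positive integers with $g\nmid PQ$ and $v_g(P-Q)=1$. Suppose that integers $t_0,\ldots,t_N$ satisfy $t_0\equiv-1\pmod g$ and
\[
Pt_j-Qt_{j+1}=0,\qquad0\le j<N.
\]
If $n\ge1$ and $N\ge g^n$, then $g^n\mid t_j+1$ for some $j<N$.
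\end{lemma}

\begin{proof}
By \eqref{eq:lte}, $P/Q$ has order $g^{n-1}$ modulo $g^n$. So it generates the group of residues congruent to $1$ modulo $g$. Hence $-t_j=-t_0(P/Q)^j$ runs through this whole group.
\end{proof}

Let $\Pi$ be a finite set of primes, and let $E,H$ be positive integers. The \emph{signature} of a nonzero integer $z$ assigns to each $p\in\Pi$ the symbol $\infty$ if $v_p(z)\ge E+H$, and otherwise the pair
\[
\bigl(v_p(z),\ zp^{-v_p(z)}\bmod p^E\bigr).
\]
There are at most $\prod_{p\in\Pi}\bigl(1+(E+H)p^E\bigr)$ signatures.

\begin{lemma}
\label{lem:signature}
Let $z,z'$ have the same signature. Let $\mu$ be a rational number such that $\mu z,\mu z'\in\mathbb Z$ and $v_p(\mu)\ge-H$ for all $p\in\Pi$. Then $\mu z\equiv\mu z'\pmod{p^E}$ for all $p\in\Pi$.
\end{lemma}

\begin{proof}
Either $v_p(z-z')\ge E+H$ or $v_p(z-z')\ge v_p(z)+E$. In both cases we get $v_p(\mu z-\mu z')\ge E$.
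\end{proof}

We need the following special case of Yu's theorem.

\begin{theorem}[\cite{Yu}]
\label{thm:yu}
Let $g$ be a prime, and let $U_1,U_2$ be positive integers not divisible by $g$. There is a constant $C$ such that
\[
v_g(U_1^\alpha U_2^\beta-1)\le C\log\max\{|\alpha|,|\beta|,3\}
\]
for all integers $\alpha,\beta$ with $U_1^\alpha U_2^\beta\ne1$.
\end{theorem}

We now fix the constants of the construction. Set
\[
s_0=3,\quad s_1=5,\qquad g_0=11,\quad g_1=13,\qquad p_1=7,\quad p_2=17.
\]
For $\eps\in\{0,1\}$, write $\eps'=1-\eps$ and $h_\eps=2s_{\eps'}g_{\eps'}$. By the Chinese remainder theorem, choose positive integers $U_{\eps,i}$, $i\in\{1,2\}$, such that
\begin{gather*}
U_{\eps,i}\equiv1+s_\eps\pmod{s_\eps^2},\qquad U_{\eps,i}\equiv1+g_\eps\pmod{g_\eps^2},\\
h_\eps\mid U_{\eps,i},\qquad v_{p_i}(U_{\eps,i})=1,\qquad v_{p_{3-i}}(U_{\eps,i})=0.
\end{gather*}
Since $v_{s_\eps}(225)=2$ and $g_\eps\nmid224$, we have
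\begin{equation}
\label{eq:exact}
v_{s_\eps}\bigl(U_{\eps,i}^{225^j}-1\bigr)=2j+1,\qquad v_{g_\eps}\bigl(U_{\eps,3-i}^{225}-U_{\eps,i}\bigr)=1.
\end{equation}
By Theorem~\ref{thm:yu}, there is a positive integer $L$ such that, for both $\eps$ and all $t\ge1$,
\begin{equation}
\label{eq:yu}
v_{g_\eps}\bigl(U_{\eps,1}^\alpha U_{\eps,2}^\beta-1\bigr)<Lt\qquad\text{if }\alpha,\beta\ge0\text{ and }0<\alpha+\beta\le225^t.
\end{equation}
Let $\Pi$ be the set of prime divisors of the four numbers $U_{\eps,i}$. It contains $2$ and the six primes above. None of these choices involves the integer $m$ of Corollary~\ref{cor:filter}, which will be chosen last.

\section{The graph of three involutions}
\label{sec:construction}

Let $m$, $K$, $\eta$ and $c_1,\ldots,c_{K-1}$ be as in Corollary~\ref{cor:filter}. We now define a coloured graph $\Gamma$.

\subsection{Nodes and steps}

A \emph{node} consists of a \emph{state}, taken from a finite set, and an integer \emph{coordinate}. Below, $\eps\in\{0,1\}$, $i\in\{1,2\}$ and $1\le\kappa\le K$. There are two kinds of nodes.
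\begin{itemize}
\item A \emph{counter node} is a tuple $Y=(\eps,i,\kappa;y)$ with $h_\eps\mid y$ and $y\equiv-1\pmod{g_\eps}$. It is \emph{final} if $p_i\nmid y$.
\item A \emph{probe node} is a tuple $X=(\eps,i,\kappa,d,\lambda;x)$ with $d\in\{s_\eps^2,g_\eps^L\}$, $\lambda\in\{2,3\}$ and $x$ odd. It is a \emph{tip} if $d\nmid x$, and a \emph{turning tip} if $d=s_\eps^2$ and $s_\eps\nmid x$. It is \emph{active} if it is not a tip and $s_{\eps'}g_{\eps'}\mid x$.
\end{itemize}
All coordinates are nonzero. Number the states $\sigma$ of probe nodes by distinct positive integers $n(\sigma)$.

The following transitions between nodes are called \emph{steps}:
\begin{enumerate}
\item[(S1)] $(\eps,i,\kappa;y)\to(\eps,i,\kappa;\,yU_{\eps,3-i}^{225}/U_{\eps,i})$, if $U_{\eps,i}\mid y$;
\item[(S2)] $(\eps,i,\kappa;y)\to(\eps,3-i,\kappa;y)$, if $p_i\nmid y$ and $p_{3-i}^2\mid y$;
\item[(S3)] $(\eps,i,\kappa,d,\lambda;x)\to(\eps,i,\kappa,d,\lambda;\,xs_{\eps'}^2g_{\eps'}^L/d)$, if $d\mid x$.
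\end{enumerate}
Thus repeating (S1) empties the counter $v_{p_i}(y)$ into the counter $v_{p_{3-i}}(y)$, multiplying it by $225$. Repeating (S3) measures the power of $d$ that divides $x$.

\subsection{Points and links}

Each node $Z$ gives four points $(Z,1),\ldots,(Z,4)$. The $a$-edges join $(Z,1)$ to $(Z,2)$ and $(Z,3)$ to $(Z,4)$. The links are listed below. They have colour $1$ unless another colour is named.
\begin{enumerate}
\item[(L1)] For each step $Z\to Z'$, link $(Z,4)$ to $(Z',1)$.
\item[(L2)] Let $Y=(\eps,i,\kappa;y)$. Put $d=s_\eps^2$ if $Y$ is final, and $d=g_\eps^L$ otherwise. For $\lambda\in\{2,3\}$, link $(Y,\lambda)$ to point $1$ of the node $(\eps,i,\kappa,d,\lambda;y+1)$.
\item[(L3)] Let $X=(\sigma;x)$ be a probe node whose state begins with $\eps$. If $X$ is not active, link $(X,2)$ to $(X,3)$. If $X$ is active, put
\[
Y_j=\bigl(\eps',1,j;\ U_{\eps',1}(2^{n(\sigma)}p_1p_2x-1)\bigr),\qquad1\le j\le K.
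\]
Link $(X,2)$ to $(Y_1,1)$ and $(X,3)$ to $(Y_K,1)$. For each even $j<K$, link $(Y_j,1)$ to $(Y_{j+1},1)$ with colour $c_j$.
\item[(L4)] Link the points $4$ of any two non-turning tips that differ only in $\lambda$. If two turning tips with $\lambda=2$ differ only in their third entries, and these are $\kappa$ and $\kappa+1$ with $\kappa$ odd, link their points $4$ with colour $c_\kappa$.
\end{enumerate}

\begin{proposition}
\label{prop:embedding}
These rules define a coloured graph $\Gamma$, and $G(\Gamma)$ embeds in $\CT$. There is an integer $E_0$ such that the rules applicable at a node, in either direction, depend only on its state and on its coordinate modulo $\prod_{p\in\Pi}p^{E_0}$.
\end{proposition}

\begin{proof}
The congruences for $U_{\eps,i}$ show that every tuple produced by the rules is a node. The points $2$ and $3$ of a node have one link each. Point $4$ has at most one, because (S1) and (S2) exclude each other and tips admit no step.

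Consider point $1$ of a probe node. A link from (S3) requires $s_{\eps'}\mid x$, whereas one from (L2) requires $x\equiv1\pmod{h_\eps}$. Now consider point $1$ of a counter node $(\eps,i,\kappa;y)$. The three possibilities exclude one another:
\[
\text{(S1): }p_{3-i}\mid y;\qquad\text{(S2): }p_{3-i}\nmid y,\ p_i^2\mid y;\qquad\text{(L3): }i=1,\ p_2\nmid y,\ v_{p_1}(y)=1.
\]
Each rule is injective. For (L3), this holds because $x$ is odd, so that $y$ determines $n(\sigma)$ and $x$. Hence $\Gamma$ is a coloured graph.

All conditions in the rules are congruences involving only primes of $\Pi$. So the edges form finitely many families, each given by two fixed pairs (state, number of the point) and an increasing affine bijection $z\mapsto z'$ between two residue classes of coordinates. The moduli of these classes have all their prime divisors in $\Pi$, which proves the last claim.

Moreover, $z$ and $z'$ always have the same sign. For (L2) we use that $y$ is even, and for (L3) that $x\ne0$. Write the bijection as $r+nq\mapsto r'+nq'$ with $0\le r<q$. Taking $n=0$ and $n=-1$ gives $0\le r'<q'$.

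Number the pairs (state, number of the point) by $j=0,\ldots,M-1$, and identify the point with pair $j$ and coordinate $z$ with the integer $j+Mz$. The two ends of an edge have different values $j\ne j'$. So swapping the ends of all edges of one family is the class transposition of $(j+Mr)(Mq)$ and $(j'+Mr')(Mq')$. Each of $a,b_1,b_2$, extended by the identity on the other integers, is therefore a finite product of class transpositions.
\end{proof}

\section{Standard words}
\label{sec:standard}

A probe node is \emph{rooted of height $t$} if it is obtained by $t$ steps from a probe node produced by (L2). Its coordinate then satisfies
\begin{equation}
\label{eq:height}
v_{s_{\eps'}}(x)=2t,\qquad v_{g_{\eps'}}(x)=Lt.
\end{equation}
Such a node is active exactly when $t\ge1$ and it is not a tip.

Let $X=(\sigma;x)$ be any active node whose state begins with $\eps$, and put $\xi=2^{n(\sigma)}p_1p_2x$. The nodes obtained by steps from a node $Y_j$ of (L3) have coordinates
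\begin{equation}
\label{eq:run}
y=\mu(\xi-1),\qquad y+1=\mu\xi-(\mu-1),\qquad\text{where }\mu=U_{\eps',1}^\alpha U_{\eps',2}^\beta.
\end{equation}
Since $\xi-1$ is coprime to $p_1p_2$, we have $v_{p_1}(y)=\alpha$ and $v_{p_2}(y)=\beta$. Thus the sequence of pairs $(\alpha,\beta)$ does not depend on $X$ or $j$. It starts at $(1,0)$ and splits into \emph{passes}, separated by steps (S2). The $n$th pass consists of $225^{n-1}$ steps (S1) and ends at a final node with $\{\alpha,\beta\}=\{0,225^n\}$. During the first $t$ passes there are at most $225^t$ nodes, and $0<\alpha+\beta\le225^t$.

\begin{lemma}
\label{lem:standard}
There are $\eta^t$-thin words $T_{\eps,t}$, $t\ge1$, with the following property. Let $X$ be an active rooted node of height $t$ whose state begins with $\eps$. Then the path that leaves $(X,2)$ along its link arrives at $(X,3)$, and its part from $(Y_1,1)$ to $(Y_K,1)$ reads $T_{\eps,t}$. Every probe node on this part is rooted, and it either has height less than $t$ or is a tip of height $t$.
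\end{lemma}

\begin{proof}
We use induction on $t$. Suppose that a path enters a probe node by (L2), and that exactly $r\le t$ steps are possible from this node. The path then runs through nodes of heights $0,\ldots,r$ to point $4$ of the tip. The first and last of these nodes are not active, and the induction hypothesis applies to the others. So the word read depends only on $r$ and on the first entry of the state. If the tip is not turning, the path comes back along the nodes with the other value of $\lambda$ and returns to the same counter node.

Now follow the path from $(Y_j,1)$ that begins with an $a$-edge. Write $s=s_{\eps'}$ and $g=g_{\eps'}$. By \eqref{eq:height}, $v_s(\xi)=2t$ and $v_g(\xi)=Lt$. We apply \eqref{eq:run} to the counter nodes of the first $t$ passes.
\begin{itemize}
\item At a non-final node, \eqref{eq:yu} gives $v_g(y+1)=v_g(\mu-1)<Lt$. The probe has $\lfloor v_g(\mu-1)/L\rfloor<t$ steps, and its tip is not turning.
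\item At the end of pass $n<t$, \eqref{eq:exact} gives $v_s(y+1)=2n+1$. The probe has $n$ steps, and its tip is not turning.
\item At the end of pass $t$, we have $v_s(y+1)=\min\{2t,2t+1\}=2t$. The probe has $t$ steps and ends in a turning tip with $\lambda=2$.
\end{itemize}
None of these numbers depends on $j$, $\sigma$ or $x$. Hence the path from $(Y_j,1)$ to point $4$ of this turning tip reads a word $R_{\eps,t}$ that depends only on $\eps$ and $t$.

These $K$ paths are joined at their tips by (L4) and at their initial points by (L3). Together they form a path from $(Y_1,1)$ to $(Y_K,1)$ that reads
\[
T_{\eps,t}=\Psi(R_{\eps,t}).
\]
The claim about heights follows from the list above and the induction hypothesis.

If $t\ge2$, the last probe contains an active node of height $t-1$, so $T_{\eps',t-1}$ is a factor of $R_{\eps,t}$. By Lemma~\ref{lem:factor}, $R_{\eps,t}$ is $\eta^{t-1}$-thin, and this also holds for $t=1$. Corollary~\ref{cor:filter} completes the induction.
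\end{proof}

Let $\ell_t$ be the largest number of points on the path from $(X,1)$ to $(X,4)$, where $X$ ranges over rooted nodes of height at most $t$. The proof shows that $\ell_0=4$ and
\[
\ell_t\le4+K\cdot225^t\bigl(4+2(t+1)\ell_{t-1}\bigr).
\]
For fixed $m$, it follows that
\begin{equation}
\label{eq:length}
\log\ell_t=O(t^2).
\end{equation}

\section{The number of gaps}
\label{sec:gaps}

Fix $k\ge2$. Mark the points $(X,1)$, where $X$ is an active rooted node of height $k$.

\begin{lemma}
\label{lem:thin-gap}
Every gap contains a path reading an $\eta^{k-1}$-thin word.
\end{lemma}

\begin{proof}
Start at a marked point $(X,1)$. In one direction we enter the excursion of $X$ described in Lemma~\ref{lem:standard}. In the other we enter, from its far end, the excursion of the preceding node, which is active of height $k-1$. By that lemma, neither excursion contains a marked point. They read $T_{\eps,k}$ and the reversal of $T_{\eps,k-1}$, respectively.
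\end{proof}

Call the links of (L2), and the two links from an active node to $Y_1$ and $Y_K$, \emph{vertical}. A path \emph{descends} when it passes a vertical link towards its end numbered $1$, and \emph{ascends} when it passes one in the other direction. The number of descents minus the number of ascents defines a \emph{depth} along each path.

A \emph{position} is a node with the entries $\kappa$ and $\lambda$ forgotten. Steps define a partial injection of the set of positions, whose orbits we call \emph{tracks}. An edge that is not vertical keeps the position or changes it by one step. A descent enters a track at its first position, and this position determines the one from which the descent was made. Hence a path that descends and then returns to its former depth returns to the same position. In particular, the points of least depth on a finite path occupy consecutive positions of one track. We call it the \emph{top track} of the path.

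\begin{lemma}
\label{lem:probe}
Consider the maximal path that descends from $(Y,\lambda)$, where $Y=(\eps,i,\kappa;y)$, and let $d$ be as in {\rm(L2)}. If $d^{k+1}\mid y+1$, it meets a marked point before returning to its initial depth. Otherwise it returns to that depth, or ends at a turning tip, without meeting a marked point.

Up to that moment it has at most $2(k+1)\ell_k$ points below $Y$. The state of $Y$, the numbers $\lambda$ and $d$, and the residue of $y$ modulo $d^{k+1}$ determine the isomorphism type of this part of the path. If the path returns, they also determine the state and number of the point of return.
\end{lemma}

\begin{proof}
If $d^{k+1}\mid y+1$, the rooted node of height $k$ exists and is active. Otherwise the tip has height at most $k$, and the residue of $y$ determines this height and whether the tip is turning. Now apply Lemma~\ref{lem:standard} and (L4).
\end{proof}

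Set $D=13^{3L(k+1)}$.

\begin{lemma}
\label{lem:track}
A finite clean path occupies at most $D+1$ positions of its top track if that is a track of counter nodes, and at most $k+2$ if it is a track of probe nodes.
\end{lemma}

\begin{proof}
Let $Z_0\to Z_1\to\cdots\to Z_r$ be these positions. The path has to pass through each $Z_j$ with $0<j<r$. If $Z_j$ is a counter position or an active probe position, the path descends from it and returns without meeting a marked point.

Suppose that these are counter positions and that $r>D$. Put $n_0=g_\eps^{L(k+1)}$. Between two consecutive steps (S2), one counter is emptied into the other. So the length of each complete run of steps (S1) is $225$ times that of the preceding complete run, and these lengths are distinct. If all runs between $Z_1$ and $Z_r$ were shorter than $n_0$, there would be at most $n_0+2$ runs. The total number of steps would then be less than $(n_0+2)n_0<D$, which is false. Hence there are $n_0$ consecutive steps (S1). By Lemma~\ref{lem:chain} and \eqref{eq:exact}, one of them starts at a position with $g_\eps^{L(k+1)}\mid y+1$. This position is not final, and Lemma~\ref{lem:probe} gives a contradiction.

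Suppose that these are probe positions and that $r\ge k+2$. Then $Z_{k+1}$ is active, and its coordinate is divisible by $s^{2k+2}$, where $s=s_{\eps'}$. After descending from it, the path follows the passes described in Section~\ref{sec:standard}. By \eqref{eq:run} and \eqref{eq:exact}, we have $v_s(y+1)=2n+1$ at the end of pass $n\le k$. So the path meets no turning tip in the probes of the first $k$ passes, and it meets none in the probes of non-final nodes. At the end of pass $k+1$ we have $s^{2k+2}\mid y+1$. By Lemma~\ref{lem:probe}, the path meets a marked point there, if it has not met one earlier. This is again a contradiction.
\end{proof}

\begin{proposition}
\label{prop:count}
There is a constant $A$, independent of $m$, with the following property. For each fixed $m$, conditions {\rm(1)} and {\rm(2)} of Proposition~\ref{prop:criterion} hold with
\[
\log S_k=O(k^2),\qquad N_k=O(A^k).
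\]
\end{proposition}

\begin{proof}
Consider a finite clean path. If its top track consists of counter nodes, the path meets at most $K(D+1)$ nodes of that track. Each has four points and two descending links. By Lemma~\ref{lem:probe}, the path has at most
\[
S'=K(D+1)\bigl(4+4(k+1)\ell_k\bigr)
\]
points. If its top track consists of probe nodes, the path meets at most $2K(k+2)$ nodes of that track. The part below each descending link is a clean path of the first kind, so there are at most $2K(k+2)(4+2S')$ points in all. Together with \eqref{eq:length}, this proves the bound on $S_k$.

Let $e$ be a positive integer bounding $|v_p(\mu)|$ for all $p\in\Pi$ and all multipliers $\mu$ in (S1) and (S3). It does not depend on $m$. Take signatures with
\[
E=E_0+2L(k+1),\qquad H=eD.
\]
Suppose that two nodes have the same state and that their coordinates have the same signature. Then the same sequences of at most $D$ forward or backward steps apply to both, and the resulting coordinates are congruent modulo $p^E$ for all $p\in\Pi$. This follows by induction on the number of steps from Lemma~\ref{lem:signature} and the last claim of Proposition~\ref{prop:embedding}.

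In each gap, choose a point $(Z,j)$ of least depth. We claim that $j$, the state of $Z$ and the signature of its coordinate determine the gap up to isomorphism and orientation. To see this, take two gaps with the same data and move along them simultaneously from the chosen points, in each direction.

On the top tracks we stay within $D$ steps of the start, by Lemma~\ref{lem:track}. So corresponding nodes have equal states and congruent coordinates, and the same rules apply to them. On a track of probe nodes the marks also correspond. Indeed, a node is rooted of height $k$ precisely when $k$ backward steps lead to a node produced by (L2), and $2k+1\le D$.

If the top tracks consist of counter nodes, the parts below them correspond by Lemma~\ref{lem:probe}, since $d^{k+1}$ divides $\prod_{p\in\Pi}p^E$. If they consist of probe nodes, then below corresponding active nodes we find the same sequence of pairs $(\alpha,\beta)$. The coordinates \eqref{eq:run} are congruent modulo every $p^E$, and Lemma~\ref{lem:probe} applies again. This proves the claim.

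Consequently, $N_k$ is at most $8$ times the number of states times
\[
\prod_{p\in\Pi}\bigl(1+(E+eD)p^E\bigr)=O(A^k),\qquad\text{where }A=\prod_{p\in\Pi}13^{3L}p^{2L}.
\]
The number of states and $E_0$ depend on $m$, but they affect only the implied constant.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
The group $\CT$ contains a subgroup of intermediate growth. This subgroup is periodic and is generated by three involutions.
\end{theorem}

\begin{proof}
Let $A$ be the constant of Proposition~\ref{prop:count}. Choose $m$ so large that $\eta A^4<1$, where $\eta=(2/3)^m$, and let $\Gamma$ be the corresponding graph. By Proposition~\ref{prop:embedding}, $G(\Gamma)=\langle a,b_1,b_2\rangle$ embeds in $\CT$.

For every $r\ge1$, there is a counter node $(0,1,1;y)$ with $h_0p_1\mid y$ and $g_0^{Lr}\mid y+1$. Its probe admits at least $r$ steps, and by Lemma~\ref{lem:standard} the points of the resulting nodes lie in one component. Thus the components of $\Gamma$ are not of bounded size.

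By Lemma~\ref{lem:thin-gap} and Proposition~\ref{prop:count}, the markings of Section~\ref{sec:gaps} satisfy conditions (1)--(3) of Proposition~\ref{prop:criterion} with $\delta_k=\eta^{k-1}$. Moreover,
\[
\delta_kN_k^4\log(2S_k)=O\bigl(k^2(\eta A^4)^k\bigr)\longrightarrow0.
\]
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

Our construction uses several odd primes, and by \cite{BDPR} at least one is necessary.

\begin{question}
Does the group generated by the class transpositions with moduli of the form $2^i3^j$ contain a subgroup of intermediate growth? Does $\CT$ contain the first Grigorchuk group?
\end{question}

\end{document}
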